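\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})}, ref={\textrm{\roman*}}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{{\mathbf Q}}
\newcommand\Z{{\mathbf Z}}
\newcommand\N{{\mathbf N}}
\newcommand\A{{\mathcal A}}
\newcommand\Lang{{\mathcal L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A short and effective proof of the finitary version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
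Byszewski, Konieczny and Krawczyk determined which sets of words are the common factors of two automatic sequences in multiplicatively independent bases. We give a short proof of their theorem that uses neither topological dynamics nor any earlier form of Cobham's theorem. The proof is effective, which answers a question of theirs. By a separate short argument we recover their theorem on transitive subsystems of substitutive systems.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{substitution} on a finite alphabet $\A$ is a map $\varphi\colon\A\to\A^*$, extended to words and sequences by concatenation. All our substitutions are \emph{growing}: $|\varphi^n(a)|\to\infty$ for every letter $a$. A sequence is \emph{substitutive} if it is obtained from a fixed point of a substitution by a \emph{coding}, that is, a letter-to-letter map. It is \emph{$k$-automatic}, where $k\geq2$, if the substitution can be chosen with $|\varphi(a)|=k$ for all $a$. The orbit closure of such a sequence under the one-sided shift is called a \emph{substitutive} (resp., \emph{$k$-automatic}) \emph{system}.

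This paper gives simpler proofs of the three main results of Byszewski, Konieczny and Krawczyk \cite{BKK}, which we label as they do. The first two concern transitive subsystems, that is, orbit closures of single points.

\begin{introtheorem}\label{thmA}
If $X$ is a substitutive (resp., $k$-automatic) system, then so is each of its transitive subsystems.
\end{introtheorem}

This is a consequence of an explicit description of generators.

\begin{introtheorem}\label{thmB}
Let $X$ be the orbit closure of a fixed point of a substitution $\varphi$ on $\A$. One can find a power $\tau$ of $\varphi$ and a finite set $W\subset\A^*$ with the following property. Each transitive subsystem of $X$ is the orbit closure of a suffix of
\begin{equation}\label{eq:form}
\cdots\tau^2(v)\tau(v)\,v\,ab\,w\,\tau(w)\tau^2(w)\cdots,
\end{equation}
where $v,w\in W$, $w\neq\epsilon$ and $a,b\in\A\cup\{\epsilon\}$.
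\end{introtheorem}

Our principal subject is the third result. Integers $k,l\geq2$ are \emph{multiplicatively independent} if $\log k/\log l$ is irrational. For such $k$ and $l$, Cobham \cite{Cobham69} proved that a sequence which is both $k$- and $l$-automatic is ultimately periodic. Fagnot \cite{Fagnot} reached the same conclusion for a $k$-automatic sequence $x$ and an $l$-automatic sequence $y$ whose sets of factors $\Lang(x)$ and $\Lang(y)$ are equal. Krebs \cite{Krebs} found a very short proof of Cobham's theorem, from which Mol, Rampersad, Shallit and Stipulanti \cite{MRSS} extracted a bound on common prefixes of aperiodic $x$ and $y$. They left open the structure of $\Lang(x)\cap\Lang(y)$, which is described by the finitary version of Cobham's theorem.

\begin{introtheorem}\label{thmC}
For multiplicatively independent $k,l\geq2$ and a set $U\subset\A^*$, the following are equivalent:
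\begin{enumerate}
\item\label{C1} $U=\Lang(x)\cap\Lang(y)$ for some $k$-automatic $x$ and some $l$-automatic $y$;
\item\label{C2} $U=\bigcup_{i=1}^p\Lang({}^{\omega}v_iu_iw_i^{\omega})$ for some $p\geq1$ and some possibly empty words $u_i,v_i,w_i\in\A^*$.
\end{enumerate}
\end{introtheorem}

Here ${}^{\omega}vuw^{\omega}=\cdots vvuww\cdots$. As in \cite{BKK}, the sequences in \eqref{C1} may use letters outside $\A$.

The only earlier proof of Theorem \ref{thmC} known to us is the original one. It rests on Theorem \ref{thmA}, on the finiteness of the set of minimal subsystems, on Fagnot's theorem, and on a description of the exponents $n$ for which $vu^nw$ is a factor. These are combined through a normal form for common factors, whose number of terms is bounded by compactness.

We replace all of this by two observations about periodic stretches in a word. First, a long common factor contains a high power of some word (Proposition \ref{prop:powers}). Second, the maximal periodic stretches of high exponent in a $k$-automatic sequence, whatever their periods, have their lengths in finitely many sets $\{\alpha k^n+\beta\mid n\geq0\}$ (Proposition \ref{prop:runs}). Only finitely many numbers have this form in both bases. Hence a very high power in a common factor extends periodically to one of the two ends, and the theorem follows.

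Beyond the basic properties of automatic sequences, we quote two classical facts. One is that automatic sets are closed under first-order definitions. The other is that $\alpha k^n-\beta l^m=\gamma$ has finitely many solutions. The latter is also used in \cite{BKK}, and it is itself a special case of Theorem \ref{thmC} (Remark \ref{rem:necessary}). Since our argument involves no compactness, it also answers \cite[Question 3.10]{BKK}.

\begin{introtheorem}\label{thmD}
Given a $k$-automatic sequence $x$ and an $l$-automatic sequence $y$, with $k$ and $l$ multiplicatively independent, one can compute words $u_i,v_i,w_i$ such that $\Lang(x)\cap\Lang(y)=\bigcup_{i=1}^p\Lang({}^{\omega}v_iu_iw_i^{\omega})$.
\end{introtheorem}

Several of the ideas are borrowed. Producing local periods from nearly equal powers of $k$ and $l$ is the idea of Krebs \cite{Krebs}; Proposition \ref{prop:powers} adapts it to factors at unrelated positions. For a single fixed periodic pattern, sharper forms of Proposition \ref{prop:runs} are \cite[Prop.\ 8]{Fagnot} and \cite[Thm.\ 3.6]{BKK}; see also \cite{BS} for high powers in automatic sequences. Treating all patterns at once is what removes the need for minimal subsystems. The proof of that proposition uses a weak form of the Fine--Wilf theorem \cite{FW} and the structure of slender regular languages \cite{PS,Shallit}, and we include the few lines that each requires. For Theorem \ref{thmB} we keep the repeated desubstitution and the two kinds of generators used in \cite{BKK} (cf.\ \cite{CRSZ}, and \cite{BPR,Krawczyk} for later work on sequences of the form \eqref{eq:form}). We replace the idempotent substitutions and the classification of letters in \cite{BKK} by a count of words of length two, similar to the one by which Salo \cite{Salo} bounds the number of two-sided subsystems. The two-sided variants of Theorems \ref{thmA} and \ref{thmB} are not considered here.

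Section \ref{sec:prelim} fixes the notation and states the quoted results. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:subsystems}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec:cobham}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Words and subshifts}
We write $\N=\{0,1,\dots\}$, and $\epsilon$ for the empty word. Words and sequences are indexed from $0$, and intervals are intervals of integers. If $I$ is an interval of positions in $t$, then $t_I$ is the factor of $t$ that occupies $I$. A word $t$ has \emph{period} $p\geq1$ if $t_i=t_{i+p}$ whenever both sides are defined. The shift is denoted by $T$. The orbit closure of a sequence $y$ consists of the sequences $z$ with $\Lang(z)\subset\Lang(y)$.

\subsection*{Automatic sequences}
For $m\geq1$, the $k$-automatic and the $k^m$-automatic sequences are the same \cite[Thm.\ 6.6.4]{AS}. The \emph{$K$-blocks} of a sequence $x$ are the words $x_{[hK,(h+1)K)}$, $h\in\N$. If $x$ is $k$-automatic, then there is a constant $C$ such that
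\begin{equation}\label{eq:blocks}
\text{$x$ has at most $C$ distinct $K$-blocks for every } K\in\{1,k,k^2,\dots\}.
\end{equation}
Indeed, if $x$ is given by a substitution $\varphi$ of length $k$ and a coding $\pi$, then each $k^n$-block equals $\pi(\varphi^n(a))$ for some letter $a$.

A subset of $\N$ is \emph{$k$-automatic} if the base-$k$ expansions of its elements (without leading zeros) form the language accepted by a finite automaton. A sequence $x$ is $k$-automatic if and only if all the sets $\{n\mid x_n=a\}$ are, and one can pass effectively between the two descriptions \cite{Cobham72}. Automata can check addition, and regular languages are closed under Boolean operations and projections. This gives the following standard fact, which goes back to B\"uchi (see \cite{BHMV,CRS}).

\begin{theorem}\label{thm:logic}
Consider first-order formulas over $\N$ built from $+$, $=$, $<$, constants, and membership in given $k$-automatic sets. Every subset of $\N$ defined by such a formula is $k$-automatic, and an automaton for it can be computed. The truth of such a formula without free variables is decidable.
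\end{theorem}

\subsection*{An exponential equation}
We need one result from number theory.

\begin{theorem}\label{thm:equation}
Let $k,l\geq2$ be multiplicatively independent and let $\alpha,\beta,\gamma\in\Q$ with $\alpha,\beta>0$. Then $\alpha k^n-\beta l^m=\gamma$ has finitely many solutions $(n,m)\in\N^2$, and a bound for them can be computed.
\end{theorem}

For $\gamma=0$, independence allows at most one solution. For $\gamma\neq0$, finiteness goes back to P\'olya \cite{Polya} and is a case of Mahler's theorem on $S$-unit equations \cite{Mahler}. The computable bound comes from Baker's method \cite[Ch.\ 4]{EG} and is needed only for Theorem \ref{thmD}.

\section{Transitive subsystems}\label{sec:subsystems}

Theorems \ref{thmA} and \ref{thmB} will both follow from the next statement.

\begin{theorem}\label{thm:dichotomy}
Let $X$ be the orbit closure of a fixed point $x$ of a substitution $\varphi$ on $\A$. There is a power $\tau$ of $\varphi$ such that every $y\in X$ satisfies one of the following conditions for some letters $a,b$ and some nonempty word $w$:
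\begin{enumerate}
\item\label{dich1} $\tau(ab)=vabw$ for some word $v$, and $y$ is a suffix of \eqref{eq:form};
\item\label{dich2} $|w|\leq|\tau^2(ab)|$, and $y$ has the same factors as $w\tau(w)\tau^2(w)\cdots$.
\end{enumerate}
\end{theorem}

\subsection*{Desubstitution}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Put $M=2|\A|^4$ and $\mu_d=\min_{a\in\A}|\varphi^d(a)|$, so that $1\leq\mu_d\to\infty$. Choose $\tau=\varphi^m$ such that $M!$ divides $m$, $\mu_m\geq2$, and the following holds for each word $s$ of length two: if some $\varphi^d(s)$ contains two disjoint occurrences of $s$, then so does $\tau(s)$. This is possible because the last property passes from $d$ to its multiples.

The set $\{T^r\varphi(z)\mid z\in X,\ 0\leq r<|\varphi(z_0)|\}$ is compact and contains the orbit of $x$, so it contains $X$. Thus any $y\in X$ begins a chain $y=y^0,y^1,\dots$ in $X$ in which $y^i$ is obtained from $\varphi(y^{i+1})$ by deleting a proper prefix of $\varphi(y^{i+1}_0)$. By induction on $d$, every such chain satisfies
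\begin{equation}\label{eq:desub}
\varphi^d(y^{i+d})=uy^i\quad\text{for a proper prefix $u$ of }\varphi^d(y^{i+d}_0).
\end{equation}
Let $s_i$ be the prefix of $y^i$ of length two. By \eqref{eq:desub},
\begin{equation}\label{eq:prefix}
\text{$y^i$ begins with a suffix of $\varphi^d(s_{i+d})$ of length greater than $\mu_d$.}
\end{equation}

{\bf Case I} ($s_i\notin\Lang(T^2y^i)$ for all $i$ from some $i_0$ on). For $i\geq i_0$, the suffix in \eqref{eq:prefix} begins with $s_i$ and contains $s_i$ at most twice. It therefore starts at the last or the second to last occurrence of $s_i$ in $\varphi^d(s_{i+d})$. For fixed $d$ it is determined by $s_i$, $s_{i+d}$ and this binary choice. So the sequences $y^i$, $i\geq i_0$, have at most $M$ distinct prefixes of length $\mu_d$. As $d$ is arbitrary, at most $M$ of these sequences are distinct, and $y^i=y^j$ for some $i<j\leq i+M$.

Redefine the chain beyond $y^j$ by repeating $y^{i+1},\dots,y^j$ periodically. Take $q$ with $qm\geq i$ and put $z=y^{qm}$. Since $j-i$ divides $m$, we also have $z=y^{qm+m}$. By \eqref{eq:desub}, $\tau(z)=vz$ for a proper prefix $v$ of $\tau(z_0)$. Write $z=abz'$ with letters $a,b$. As $\mu_m\geq2$, we get $\tau(ab)=vabw$ with $w\neq\epsilon$, and then $z'=w\tau(z')=w\tau(w)\tau^2(w)\cdots$. Finally, $y$ is a suffix of $\tau^q(z)=\tau^{q-1}(v)\cdots\tau(v)vz$, which gives \eqref{dich1}.

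{\bf Case II} ($s_i\in\Lang(T^2y^i)$ for infinitely many $i$). Choose an infinite set $I$ of such indices on which $s_i$ is a fixed word $s$ and $i$ has a fixed residue $r\in[0,m)$ modulo $m$. For $i\in I$ the sequence $y^i$ contains two disjoint occurrences of $s$. By \eqref{eq:prefix}, so does $\varphi^d(s)$ when $d$ is large and $i+d\in I$. Hence $\tau(s)=v'sw'$ with $s\in\Lang(w')$. Applying $\varphi^r$ gives
\[
\tau(t)=vtw,\quad t\in\Lang(w),\qquad\text{where } t=\varphi^r(s),\ v=\varphi^r(v'),\ w=\varphi^r(w').
\]
In particular $0<|w|\leq|\tau^2(s)|$.

For $i\in I$, the word $\varphi^i(s)$ occurs in $\varphi^i(T^2y^i)$, which is a suffix of $y$. By \eqref{eq:prefix}, this word also contains the prefix of $y$ of length $\mu_i$. Therefore
\[
\Lang(y)=\bigcup_{i\in I}\Lang(\varphi^i(s))=\bigcup_{n\geq0}\Lang(\tau^n(t)),
\]
the second equality holding because each $\tau^n(t)$ is a factor of the next. The last union is also the set of factors of $w\tau(w)\tau^2(w)\cdots$, since $\tau^n(t)$ occurs in $\tau^n(w)$ and ends with $w\tau(w)\cdots\tau^{n-1}(w)$. This gives \eqref{dich2} with $ab=s$.
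\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{thm:dichotomy} to a generator of the subsystem, and let $W$ consist of all words of length at most $2\max_{c\in\A}|\tau^2(c)|$. In case \eqref{dich2}, take $v=a=b=\epsilon$ in \eqref{eq:form}.
\end{proof}

\subsection*{Substitutivity of the generators}
The following lemma is known (cf.\ \cite[Lemma 5]{CRSZ} and \cite[Lemma 1.2]{BKK}); we give a direct proof.

\begin{lemma}\label{lem:generator}
Let $\tau$ be a substitution and let $z=uw\tau(w)\tau^2(w)\cdots$ for words $u$ and $w\neq\epsilon$. Then $z$ is substitutive. If $\tau$ has constant length $K$, then $z$ is $K$-automatic.
\end{lemma}

\begin{proof}
We may replace $(u,w)$ by $(uw,\tau(w))$, so assume that $q=|u|\geq2$. Adjoin letters $c_1,\dots,c_q$ and extend $\tau$ by $c_1\mapsto c_1c_2$, $c_i\mapsto c_{i+1}$ for $1<i<q$, and $c_q\mapsto w$. The extension is growing and fixes $c_1\cdots c_qw\tau(w)\cdots$, of which $z$ is a coding.

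Now let $\tau$ have length $K$, and put $g=|uw|-Kq$ and $h=|g|$. For $n\geq q$ the word $\tau(z_n)$ occurs in $z$ at position $Kn+g$. Let $Z_n=z_{[n-h,n+h]}$ for $n\geq q+h$, and let $Z_0,\dots,Z_{q+h-1}$ be distinct new symbols. For $n\geq q+h$ the word $\tau(Z_n)$ occupies the interval $[Kn-Kh+g,\,Kn+K+Kh+g)$, which contains $[Kn-h,\,Kn+K+h)$. Hence $Z_n$ determines $Z_{Kn},\dots,Z_{Kn+K-1}$; for smaller $n$ this is trivially so. Thus $(Z_n)_n$ is fixed by a substitution of length $K$, and $z$ is a coding of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By compactness, the given system is $\pi(X)$ for a coding $\pi$ and a system $X$ as in Theorem \ref{thmB}. A transitive subsystem is thus generated by $\pi(y)$ for some $y\in X$. By Theorem \ref{thmB}, $y$ has the same factors as a suffix $z$ of \eqref{eq:form}, so $\pi(z)$ generates the same subsystem. Lemma \ref{lem:generator}, applied with a suitable $\tau^n(w)$ in place of $w$, shows that $\pi(z)$ is substitutive. If $\varphi$ has length $k$ and $\tau=\varphi^m$, then $\pi(z)$ is $k^m$-automatic, and hence $k$-automatic.
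\end{proof}

\section{Common factors of automatic sequences}\label{sec:cobham}

Throughout this section $k,l\geq2$ are multiplicatively independent. The substance of Theorem \ref{thmC} is the following statement.

\begin{theorem}\label{thm:shape}
Let $x$ be $k$-automatic and let $y$ be $l$-automatic. There is an integer $N$ such that every common factor of $x$ and $y$ has the form $v^muw^n$ with $|v|,|w|\leq N$, $|u|\leq3N$ and $m,n\in\N$.
\end{theorem}

\subsection*{High powers in common factors}

\begin{proposition}\label{prop:powers}
Let $x$ be $k$-automatic and let $y$ be $l$-automatic. For every integer $B\geq1$ there is an integer $N$ such that each common factor of length $N$ contains the $B$-th power of a nonempty word.
\end{proposition}

\begin{proof}
Let $C$ satisfy \eqref{eq:blocks} both for $x$ in base $k$ and for $y$ in base $l$. Since $\log k/\log l$ is irrational, there are a power $K$ of $k$ and a power $L$ of $l$ such that $\delta=L-K$ satisfies
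\begin{equation}\label{eq:close}
0<(B+1)C^2\delta\leq K/2.
\end{equation}
Put $N=(C^2+4)L$. Let $t$ be a common factor of length $N$, and fix an occurrence of $t$ in $x$ and one in $y$. Choose a position $s\in[L,2L)$ of $t$ at which an $L$-block of $y$ starts, and a position $r$ with $|r-s|\leq K/2$ at which a $K$-block of $x$ starts. For $0\leq i\leq C^2$, the intervals
\[
I_i=[r+iK,\,r+(i+1)K),\qquad J_i=[s+iL,\,s+(i+1)L)
\]
lie in $[0,N)$ and carry a $K$-block of $x$ and an $L$-block of $y$, respectively. By the pigeonhole principle, $t_{I_i}=t_{I_j}$ and $t_{J_i}=t_{J_j}$ for some $i<j$.

Let $z=t_{I_i\cap J_i}$. The left ends of $I_i$ and $J_i$ differ by at most $K/2+C^2\delta$, so $|z|\geq K/2-C^2\delta\geq BC^2\delta$. The word $z$ occurs again $(j-i)K$ places to the right, and also $(j-i)L$ places to the right. These two occurrences are $p=(j-i)\delta$ places apart, so $z$ has period $p$. Since $1\leq p\leq C^2\delta$, it begins with a $B$-th power.
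\end{proof}

\subsection*{Lengths of runs}
Let $e\geq2$ be an integer and let $t$ be a word or a sequence. We call $[i,j)$ an \emph{$e$-run} of $t$, of length $j-i$, if $i-1$ and $j$ are positions of $t$ and the word $t_{[i,j)}$ has a period $p\leq(j-i)/e$ that breaks on both sides:
\[
t_{i-1}\neq t_{i-1+p},\qquad t_j\neq t_{j-p}.
\]
Both breaks are required to lie inside $t$. Consequently, an $e$-run of a factor of $x$ gives an $e$-run of $x$ of the same length.

\begin{proposition}\label{prop:runs}
Let $x$ be $k$-automatic and let $e\geq4k$. The set $R$ of lengths of $e$-runs of $x$ is contained in a finite union of sets $\{\alpha k^n+\beta\mid n\in\N\}$ with $\alpha,\beta\in\Q$ and $\alpha>0$.
\end{proposition}

\begin{proof}
{\bf Step I} (boundedly many lengths at each scale). Let $K$ be a power of $k$, and consider only the $e$-runs with length in $[2K,2kK)$. Each has period less than $K/2$ and contains an interval $[hK,(h+1)K)$. No two of them contain the same such interval. Indeed, suppose that $[i,j)$ and $[i',j')$ do, with periods $p$ and $q$. They overlap in more than $p+q$ positions. If $j<j'$, then the periods $q$, $p$, $q$, used in turn, give
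\[
x_j=x_{j-q}=x_{j-q-p}=x_{j-p},
\]
a contradiction. By symmetry $j=j'$, and the mirror argument gives $i=i'$.

Each of these runs, together with its two neighbouring positions, fits into $2k+1$ consecutive $K$-blocks. By \eqref{eq:blocks}, these blocks spell one of at most $C^{2k+1}$ words, and by the previous paragraph each such word has at most $2k+1$ of our runs. So the size of $R\cap[2K,2kK)$ is bounded independently of $K$. It follows that, for some $M$, at most $M$ elements of $R$ have any given number of digits in base $k$.

{\bf Step II} (pumping). The definition of $R$ is a first-order formula. By Theorem \ref{thm:logic}, the expansions of its elements form the language of a finite automaton, with $Q$ states, say. Take an expansion of length at least $2Q$. The automaton repeats a state while reading the first $Q$ digits, and again while reading the last $Q$. Hence the expansion is $uvzv'u'$, where $|uv|,|v'u'|\leq Q$ and the nonempty words $v,v'$ are read along loops. The $M+1$ words
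\[
u\,v^{h|v'|}\,z\,(v')^{(M-h)|v|}\,u',\qquad 0\leq h\leq M,
\]
are accepted and have equal length, so two of them coincide. After cancellation, $z(v')^{g|v|}=v^{g|v'|}z$ for some $g\geq1$. Thus $z$ is a prefix of $v^{g|v'|}z$, and so of $v^{\omega}$.

Our expansion is therefore $uv^nw$ with $n\geq1$, $|uv|\leq Q$ and $|w|<2Q$. There are finitely many such triples $(u,v,w)$. Summing a geometric series shows that $uv^nw$ represents $\alpha k^{n|v|}+\beta$, where $\alpha,\beta\in\Q$ depend only on the triple, and $\alpha>0$ because $uv$ starts with a nonzero digit. Each number $r$ with $0<r<k^{2Q}$ is covered by $\alpha=r$, $\beta=0$.
\end{proof}

\subsection*{Proof of the finitary theorem}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $e=4\max(k,l)$. By Proposition \ref{prop:runs} and Theorem \ref{thm:equation}, only finitely many numbers are lengths of $e$-runs of both $x$ and $y$. Choose $B\geq e$ greater than all of them. Then no common factor has an $e$-run of length $B$ or more. Let $N$ be given by Proposition \ref{prop:powers}.

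Let $t$ be a common factor, and let $t'$ and $t''$ be its longest prefix and its longest suffix having a period at most $N$. Suppose that at least $N$ letters lie between $t'$ and $t''$. Among them we find a power $z^B$ with $1\leq|z|\leq N$. Extend it inside $t$ as far as possible in both directions, keeping the period $|z|$. The resulting interval is too long to be an $e$-run, so it reaches an end of $t$. This contradicts the maximality of $t'$ or of $t''$.

Shortening $t''$ if it overlaps $t'$, we obtain $t=t'st''$ with $|s|<N$. Write $t'=v^mv'$ and $t''=w'w^n$ with $v,v',w,w'$ of length at most $N$, and put $u=v'sw'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
To show that \eqref{C2} implies \eqref{C1} we use a variant of the construction in \cite{BKK}. Take a new letter $\clubsuit$. Let $(z^i_j)_{j\in\Z}$ be the sequence ${}^{\omega}v_iu_iw_i^{\omega}$, with $v_i$ or $w_i$ replaced by $\clubsuit$ if it is empty. Fix a power $K>2p$ of $k$, and put
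\[
x_{2iK^n+j}=z^i_j\qquad(1\leq i\leq p,\ n\in\N,\ |j|<K^n),
\]
with $\clubsuit$ in all other positions. The intervals so filled are disjoint and separated by $\clubsuit$, so the factors of $x$ that avoid $\clubsuit$ are exactly the words of $U$. The powers of $K$ form a $k$-automatic set, and each $z^i$ is ultimately periodic in both directions. Hence $x$ is $k$-automatic by Theorem \ref{thm:logic}. The same construction in base $l$, with a different new letter, gives $y$ with $\Lang(x)\cap\Lang(y)=U$.

Now assume \eqref{C1}. For each of the finitely many triples $(v,u,w)$ of words over $\A$ obeying the bounds of Theorem \ref{thm:shape}, let
\[
D=\{(m,n)\in\N^2\mid v^muw^n\in U\}.
\]
Since $U$ is closed under taking factors, $D$ is closed under decreasing either coordinate. Its sections $\{n\mid(m,n)\in D\}$ form a descending chain of initial segments of $\N$, which must stabilise. So $D$ is a finite union of \emph{boxes} $\{(m,n)\in\N^2\mid m\leq m_0,\ n\leq n_0\}$ with $m_0,n_0\in\N\cup\{\infty\}$. As $(m,n)$ ranges over a box, the factors of the words $v^muw^n$ make up one of the sets
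\[
\Lang(v^{m_0}uw^{n_0}),\qquad\Lang({}^{\omega}vuw^{n_0}),\qquad\Lang(v^{m_0}uw^{\omega}),\qquad\Lang({}^{\omega}vuw^{\omega}).
\]
All of these have the form required in \eqref{C2}, since empty words are allowed there. The finitely many sets so obtained lie in $U$, and they cover $U$ by Theorem \ref{thm:shape}. There is at least one of them, as $\epsilon\in U$.
\end{proof}

\begin{remark}\label{rem:necessary}
Any proof of Theorem \ref{thmC} must use or reprove the finiteness assertion of Theorem \ref{thm:equation}. To see this, clear denominators so that $\alpha,\beta,\gamma\in\Z$. Let $x$ have the letter $1$ at position $2\alpha k^n$ and the letter $2$ at position $3\alpha k^n-\gamma$ whenever $\alpha k^n>|\gamma|$. Let $y$ have $1$ at each $2\beta l^m$ and $2$ at each $3\beta l^m$, and fill all other positions of $x$ and $y$ with $0$. These sequences are $k$- and $l$-automatic, and each large solution of $\alpha k^n-\beta l^m=\gamma$ gives a common factor $10^{d}2$ with $d=\beta l^m-1$. But a set $\Lang({}^{\omega}vuw^{\omega})$ contains only finitely many words of the form $10^d2$.
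\end{remark}

\subsection*{Effectiveness}

\begin{proof}[Proof of Theorem \ref{thmD}]
Theorem \ref{thm:logic} produces automata for the lengths of $e$-runs of $x$ and of $y$. From their numbers of states, Step II in the proof of Proposition \ref{prop:runs} gives explicit finite lists of pairs $(\alpha,\beta)$, and Theorem \ref{thm:equation} then gives a value of $B$. The constant $C$ is read off from the substitutions, and $K,L$ satisfying \eqref{eq:close} are found by search. This computes the number $N$ in Theorem \ref{thm:shape}.

It remains to split each set $D$ from the proof of Theorem \ref{thmC} into boxes. We have $D=D_x\cap D_y$, where $D_x=\{(m,n)\mid v^muw^n\in\Lang(x)\}$ and $D_y$ is defined likewise. For the same reason as $D$, the set $D_x$ is a finite, possibly empty, union of boxes. As $u,v,w$ are fixed, the assertion that $D_x$ equals a given finite union of boxes is a first-order sentence, and is decidable by Theorem \ref{thm:logic}. We test all such unions in turn until we find $D_x$, and do the same for $D_y$ in base $l$. The intersection of two boxes is a box, so this yields the required decomposition of $D$.
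\end{proof}

\end{document}
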